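\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Asymptotically optimal judicious partitions\\ of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
When the vertices of an $r$-uniform hypergraph with $m$ edges are divided at random into $k$ parts, each part meets $(1-(1-\frac1k)^r)m$ edges on average. Bollob\'as and Scott conjectured that some partition achieves this value, up to $o(m)$, in all parts at once. We determine the largest proportion of the edges which can be guaranteed, for all $k\le r$, up to an error tending to zero as $r\to\infty$. It is
\[
1-\sup_{j\ge2}\Bigl(1-\frac{r}{jk}\Bigr)_+^{j-1},
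\]
where $j$ runs over the integers. In particular the conjecture is asymptotically correct when $r\ge 2k$, but is false when $k\le r\le(2-\delta)k$ and $r$ is large. For $k=r$ it fails whenever $r\ge17$.
\end{abstract}

\section{Introduction}
In a maximum cut of a graph, each side meets at least two thirds of the edges. This is one of the simplest results on judicious partitions \cite{BS93}, where every part is required to do well at the same time. We consider the general form of the question: if the vertices of an $r$-uniform hypergraph with $m$ edges are to be divided into $k$ parts, how many edges can every part be made to meet? We assume that $k\le r$, so that an edge is capable of meeting all the parts.

Two conjectures have guided work on this problem. Bollob\'as and Thomason (see \cite{BRT93}, \cite{BS00}) proposed the bound $\frac{r}{2r-1}m$ for $k=r$. For hypergraphs with many edges, none of them repeated, Bollob\'as and Scott (\cite{BS00}; we follow the statement in \cite{ST20}) proposed the bound $(1-(1-\frac1k)^r)m-o(m)$, which large complete hypergraphs show would be best possible.

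For $k=r=3$ the first conjecture was proved by Haslegrave \cite{Has12} and the second, after work of Ma and Yu \cite{MY12}, by Spink and Tiba \cite{ST20}. Lin and Zeng \cite{LZa} obtained $\frac{37}{64}m-o(m)$ for $k=r=4$. For general $k=r$, the proportion $0.21$ of Bollob\'as, Reed and Thomason \cite{BRT93} was raised to $0.27$ by Bollob\'as and Scott \cite{BS00}, to $\frac{r}{3r-4}$ by Haslegrave \cite{Has14}, and recently to $\frac{11-\sqrt{13}}{18}\approx0.41$ by Lin and Zeng \cite{LZb}. For any $r$ and $k$, the value expected in a random partition can be attained with a loss of at most the maximum degree (see \cite{CKMV}, \cite{LZb}), so the difficulty lies with vertices of large degree.

We shall solve the problem asymptotically in $r$, for every $k$. Let $c(r,k)$ be the largest $c$ such that every $r$-uniform multi-hypergraph with $m$ edges has a partition into $k$ parts, each meeting at least $cm$ edges. Let $c^*(r,k)$ be the supremum of those $c$ for which this holds for all simple hypergraphs with sufficiently many edges. Thus $c(r,k)\le c^*(r,k)$, and the Bollob\'as--Scott conjecture says that $c^*(r,k)=1-(1-\frac1k)^r$. For $\lambda\ge1$ put
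\[
\Phi(\lambda)=\sup_{j\in\{2,3,\ldots\}}\Bigl(1-\frac{\lambda}{j}\Bigr)_+^{j-1},
\]
where $x_+=\max(x,0)$. Our main result, Theorem \ref{main}, is that both $c(r,k)$ and $c^*(r,k)$ are equal to
\[
1-\Phi(r/k)+O(r^{-1/10}),
\]
uniformly for $2\le k\le r$.

The $j$th term in the definition of $\Phi$ comes from the complete hypergraph on $jk-1$ vertices, in which some part must make do with $j-1$ vertices. The limiting proportion $1-\Phi(\lambda)$ equals $\lambda/2$ for $\lambda\le\frac32$. As $\lambda$ increases to $2$ the worst $j$ tends to infinity, and from $\lambda=2$ onwards the proportion is $1-\ee^{-\lambda}$, the value for a random partition. For $\lambda<2$ it is strictly smaller than that, so the Bollob\'as--Scott conjecture has a threshold at $r=2k$. Below the threshold it is false for large $r$, and above it the conjectured value is asymptotically correct. We do not settle whether that value is exact for fixed $r\ge2k$.

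Our strategy is first to find a single part. We give the vertices arbitrary costs, and show that there is a set which misses at most a proportion $\Phi(\lambda)$ of the edges while costing no more than its share. Duality turns this into a fractional partition, which we round by choosing the parts one at a time. The rounding needs a little room, so when $r/k$ is very close to $1$ we use a related but separate argument. This gives $c(r,k)\ge\frac{r}{r+k-1}$, which for $k=r$ is the bound proposed by Bollob\'as and Thomason.

Hypergraphs are finite and have at least one edge. Edges may be repeated unless the hypergraph is called simple; this lets us replace edges by subedges freely. Logarithms are natural.

\section{Cheap parts}
The aim of this section is a fractional form of the main result, which has no error term. For a hypergraph $G$ with $m$ edges and a set $A$ of vertices, $d(A)$ denotes the number of edges meeting $A$, and $\mu_G(A)=1-d(A)/m$ is the proportion of edges which $A$ misses. We begin with some properties of $\Phi$.

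\begin{lemma}\label{phi}
Let $\lambda\ge1$.
\begin{enumerate}
\item[(i)] $\Phi(\lambda)\ge \ee^{-\lambda}$, with equality if and only if $\lambda\ge2$.
\item[(ii)] If $\lambda\le\frac32$ then $\Phi(\lambda)=1-\frac\lambda2$.
\item[(iii)] If $h\ge0$ then $\Phi(\lambda)-h\le\Phi(\lambda+h)\le \ee^{-h}\Phi(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\ge0$ with $(\lambda-1)t<1$ let
\begin{equation}\label{gdef}
g(t)=\int_{1-\lambda}^{1}\frac{ds}{1+st},\qquad\text{so that}\qquad
\frac{1-(\lambda-1)t}{1+t}=\ee^{-tg(t)}.
\end{equation}
The function $g$ is convex, with $g(0)=\lambda$ and $g'(0)=\lambda(\lambda-2)/2$. For $j>\lambda$ we have $(1-\lambda/j)^{j-1}=\exp(-g(\frac1{j-1}))$. If $\lambda\ge2$ then $g(t)\ge\lambda$ for all $t$, while if $\lambda<2$ then $g(t)<\lambda$ for small $t>0$. This proves (i).

When $\lambda=1$, $g$ is decreasing. When $\lambda=\frac32$ we have $g(\frac12)=g(1)$, so by convexity $g(t)\ge g(1)$ for $t\le\frac12$. Hence $(1-\lambda/j)^{j-1}\le1-\lambda/2$ for these two values of $\lambda$. The left-hand side is convex in $\lambda$, so (ii) follows.

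Finally, as a function of $\lambda\in[1,j)$, the term $(1-\lambda/j)^{j-1}$ has derivative at least $-1$ and logarithmic derivative $-\frac{j-1}{j-\lambda}\le-1$. This gives (iii).
\end{proof}

The integer $j$ enters our lower bounds through the next inequality. Its proof uses a standard symmetrisation, as in \cite{Bol76}.

\begin{lemma}\label{product}
Let $\lambda\ge1$, and let $t_1,\ldots,t_n\ge0$ satisfy $\sum_it_i\ge1$ and $(\lambda-1)t_i<1$ for each $i$. Then
\[
\prod_{i=1}^n\frac{1-(\lambda-1)t_i}{1+t_i}\le\Phi(\lambda).
\]
\end{lemma}
\begin{proof}
The factors are positive and decreasing in the $t_i$, so we may assume that $\sum_it_i=1$. If $\lambda\ge2$ then, by \eqref{gdef}, the $i$th factor is at most $\ee^{-\lambda t_i}$, and we are done.

For $\lambda<2$ we show that the polynomial
\[
P(t_1,\ldots,t_n)=\Phi(\lambda)\prod_i(1+t_i)-\prod_i\bigl(1-(\lambda-1)t_i\bigr)
\]
is non-negative on the simplex $\{t_i\ge0,\ \sum_it_i=1\}$. Among the points where $P$ is least, take one with as few non-zero coordinates as possible. Suppose that two of these coordinates, say $t_1$ and $t_2$, differ. Since $P$ is symmetric, and affine in each variable, it has the form $A+Bt_1t_2$ once $t_1+t_2$ and the other coordinates are fixed. If $B<0$ we can decrease $P$ by making $t_1$ and $t_2$ equal. If $B\ge0$ we can make one of them zero without increasing $P$. Both contradict our choice.

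So for some $j\ge2$ there are $j-1$ non-zero coordinates, all equal to $\frac1{j-1}$, and the minimum of $P$ is
\[
\Bigl(\frac{j}{j-1}\Bigr)^{j-1}\biggl(\Phi(\lambda)-\Bigl(1-\frac\lambda j\Bigr)^{j-1}\biggr)\ge0.\qedhere
\]
\end{proof}

Now give each vertex $v$ a cost $w_v\ge0$, and write $w(A)=\sum_{v\in A}w_v$. We want a set of cost at most $1$ which meets many edges. This is a budgeted coverage problem, and if all edges have size at least $\lambda w(V)$ then the usual greedy argument (see \cite{KMN99}) misses a proportion at most $\ee^{-\lambda}$, provided that its last vertex may break the budget. We cannot allow that.

We shall instead examine the vertices in a random order, as Pluh\'ar \cite{Plu09} and Cherkashin and Kozik \cite{CK15} did in colouring hypergraphs. The new feature is a bias against expensive vertices, chosen so that nothing is lost.

\begin{lemma}\label{cheap}
Let $\lambda\ge1$, and let the elements of a finite set $V$ have non-negative costs. There is a random set $S\subseteq V$ such that $w(S)\le1$ always, and
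\[
\PP(S\cap e=\emptyset)\le\Phi(\lambda)
\]
for every $e\subseteq V$ with $|e|>\lambda w(V)$.
\end{lemma}
\begin{proof}
Deleting a vertex with $\lambda w_v\ge1$ reduces $|e|$ by at most $1$ and $\lambda w(V)$ by at least $1$, so we may assume that $\lambda w_v<1$ for all $v$. Let the vertices arrive independently, $v$ at a time $T_v$ which is exponentially distributed with rate
\[
x_v=(1-\lambda w_v)^{1-1/\lambda}.
\]
Start with $S=\emptyset$, and add each vertex to $S$ on its arrival unless this would make $w(S)>1$.

Fix $e$ with $|e|>\lambda w(V)$, and put $W=V\setminus e$ and $D=\lambda w(W)$. The condition on $e$ says that
\begin{equation}\label{room}
\sum_{v\in e}(1-\lambda w_v)>D.
\end{equation}
If $D=0$ then the first vertex of $e$ to arrive is accepted, so assume that $D>0$. For $v\in e$ let $\tau_v$ be the first time at which the vertices of $W$ which have arrived have total cost greater than $1-w_v$, with $\tau_v=\infty$ if there is no such time. If $S$ misses $e$ then every $v\in e$ was rejected on account of vertices of $W$, so $T_v\ge\tau_v$. The $\tau_v$ depend only on the arrivals in $W$, and therefore
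\begin{equation}\label{miss}
\PP(S\cap e=\emptyset)\le\E\prod_{v\in e}\ee^{-x_v\tau_v}.
\end{equation}

Fix $v\in e$. We bound $\tau_v$ by means of an exponential supermartingale, as in Lundberg's classical inequality for ruin probabilities. Put
\[
a_u=\frac{\lambda w_u}{(1-\lambda w_v)^{1/\lambda}\,x_u}\quad(u\in W),
\qquad
\omega_v=\sum_{u\in W}a_ux_u=\frac{D}{(1-\lambda w_v)^{1/\lambda}},
\]
and
\[
Z_t=\ee^{-\omega_vt}\prod_{u\in W:\,T_u\le t}(1+a_u).
\]
In a time interval of length $h$, a vertex $u$ which has not yet arrived multiplies the product by a factor of mean $1+a_u(1-\ee^{-x_uh})\le \ee^{a_ux_uh}$, and these factors are independent. So $Z_t$ is a non-negative supermartingale with $Z_0=1$, and by optional stopping $\E(Z_{\tau_v};\,\tau_v<\infty)\le1$.

By the weighted AM--GM inequality,
\[
0<(1-\lambda w_v)^{1/\lambda}(1-\lambda w_u)^{1-1/\lambda}\le1-w_v-(\lambda-1)w_u.
\]
Writing $t_u=w_u/(1-w_v)$, we deduce that $(\lambda-1)t_u<1$ and
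\[
1+a_u\ge1+\frac{\lambda t_u}{1-(\lambda-1)t_u}=\frac{1+t_u}{1-(\lambda-1)t_u}.
\]
If $\tau_v$ is finite then the $t_u$ with $T_u\le\tau_v$ sum to more than $1$, so Lemma \ref{product} gives $Z_{\tau_v}\ge \ee^{-\omega_v\tau_v}/\Phi(\lambda)$. Consequently
\[
\E\,\ee^{-\omega_v\tau_v}\le\Phi(\lambda).
\]

Finally, choose weights $\beta_v$ for $v\in e$, proportional to $1-\lambda w_v$ and summing to $1$. By \eqref{room}, $\beta_v\le(1-\lambda w_v)/D=x_v/\omega_v$. So \eqref{miss} and H\"older's inequality give
\[
\PP(S\cap e=\emptyset)\le\E\prod_{v\in e}\bigl(\ee^{-\omega_v\tau_v}\bigr)^{\beta_v}
\le\prod_{v\in e}\bigl(\E\,\ee^{-\omega_v\tau_v}\bigr)^{\beta_v}\le\Phi(\lambda).\qedhere
\]
\end{proof}

The set in Lemma \ref{cheap} is always cheap, and meets many edges on average. By duality we may exchange the words ``always'' and ``on average''.

\begin{lemma}\label{fractional}
Let $\lambda,K\ge1$, and let $G$ be a hypergraph on $V$, not necessarily uniform and possibly with empty edges. Let $\eta$ be the proportion of its edges which have at most $\lambda K$ vertices. There is a random set $S\subseteq V$ such that $\mu_G(S)\le\Phi(\lambda)+\eta$ always, and $\PP(v\in S)\le1/K$ for every $v\in V$.
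\end{lemma}
\begin{proof}
We may assume that $V\ne\emptyset$. Let $\mathcal F$ be the family of sets $S$ with $\mu_G(S)\le\Phi(\lambda)+\eta$. For any costs with $w(V)=K$, the random set of Lemma \ref{cheap} satisfies $\E\mu_G(S)\le\Phi(\lambda)+\eta$, so some member of $\mathcal F$ has cost at most $1$. By the minimax theorem there is a probability distribution on $\mathcal F$ such that $\E w(S)\le1$ for all such costs. Now put the whole cost $K$ on the vertex $v$.
\end{proof}

\section{Parts with no room to spare}
In passing from Lemma \ref{fractional} to a partition we shall waste a small fraction of each edge. When $r$ is close to $k$ this cannot be afforded, and we need a substitute for the costs which refers directly to disjoint sets.

The substitute is the following weighted relative of Kleitman's theorem \cite{Kle68} on families with no $k$ disjoint members. Inequalities of this type have been studied by Frankl and others, and we claim no novelty for it. We write $W_p$ for a random subset of $W$ containing each element independently with probability $p$. A \emph{down-set} is a family of sets closed under taking subsets.

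\begin{lemma}\label{blocks}
Let $\mathcal B_1,\ldots,\mathcal B_k$ be non-empty down-sets on a finite set $W$. Suppose that there are no pairwise disjoint sets $A_1,\ldots,A_k\subseteq W$ with $A_i\notin\mathcal B_i$ for every $i$. Then
\[
\sum_{i=1}^k\int_0^1\PP(W_p\in\mathcal B_i)\,dp\ge1.
\]
\end{lemma}
\begin{proof}
Let $n=|W|$. Given an ordering $\pi$ of $W$ and an integer $0\le h\le n$, cut the first $h$ terms of $\pi$ into consecutive blocks. The first block is the shortest initial segment not in $\mathcal B_1$, the second is the shortest segment following it which is not in $\mathcal B_2$, and so on. By hypothesis we cannot complete $k$ blocks. So for some $i\le k$ exactly $i-1$ blocks are completed, and the rest of the $h$ terms form a set $A\in\mathcal B_i$, possibly empty. Move these terms to the front, keeping their order, to obtain an ordering $\pi'$.

The triple $(i,\pi',|A|)$ determines $(\pi,h)$: we remove the first $|A|$ terms of $\pi'$, cut $i-1$ blocks from what remains by the same rule, and put the removed terms back after these blocks. Counting pairs and triples,
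\[
(n+1)!\le\sum_{i=1}^k\sum_{A\in\mathcal B_i}|A|!\,(n-|A|)!.
\]
Since $\int_0^1p^a(1-p)^{n-a}\,dp=a!\,(n-a)!/(n+1)!$, this is the required inequality.
\end{proof}

We also use a theorem of Birnbaum, Esary and Marshall (\cite{BEM66}; see also \cite[Theorem 2.38]{Gri99}). It states that if $\mathcal B$ is a non-empty down-set on a finite set $W$, and $F(t)=\PP(W_{1-\exp(-t)}\in\mathcal B)$, then $F(t)^{1/t}$ is non-increasing for $t>0$.

\begin{lemma}\label{endpoint}
If $1\le k\le r$ then $c(r,k)\ge\frac{r}{r+k-1}$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $G$ be an $r$-uniform hypergraph on $V$ with $m$ edges. Call a set $A$ \emph{good} if $d(A)\ge\frac{r}{r+k-1}m$, and \emph{bad} otherwise. Suppose for a contradiction that there are no $k$ disjoint good sets.

If some singleton $\{v\}$ is good, shrink each edge to $r-1$ vertices other than $v$. Since $\frac{r-1}{r+k-3}\ge\frac r{r+k-1}$, the induction hypothesis provides $k-1$ further good sets. So every singleton is bad.

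Let the vertices arrive at independent exponential times of rate $1$. Build a set $S$, starting from $\emptyset$, by adding each vertex on its arrival unless this would make $S$ good. We shall show that $S$ misses any given edge $e$ with probability at most $\frac{k-1}{r+k-1}$. This gives $\E d(S)\ge\frac r{r+k-1}m$, which is impossible because $S$ is always bad.

Let $W=V\setminus e$. For $v\in e$ let $\mathcal B_v$ be the non-empty down-set of those $A\subseteq W$ for which $A\cup\{v\}$ is bad. Let $\tau_v\le\infty$ be the time at which the set of vertices of $W$ which have arrived leaves $\mathcal B_v$. As in \eqref{miss},
\[
\PP(S\cap e=\emptyset)\le\E\prod_{v\in e}\ee^{-\tau_v}.
\]
Put $F_v(t)=\PP(\tau_v>t)$ and
\[
\theta_v=\int_0^\infty \ee^{-t}F_v(t)\,dt=\int_0^1\PP(W_p\in\mathcal B_v)\,dp\in(0,1].
\]
Any $k$ of the families $\mathcal B_v$ satisfy the hypothesis of Lemma \ref{blocks}, so any $k$ of the $\theta_v$ have sum at least $1$. By averaging, $\Theta=\sum_{v\in e}\theta_v\ge r/k$.

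Fix $v$, and let $a=1/\theta_v-1$. The function $\ee^{-t}(F_v(t)-\ee^{-at})$ has integral zero over $(0,\infty)$. By the theorem quoted above, it is non-negative up to some point and non-positive afterwards. So for $s\ge1$ its product with the non-increasing function $\ee^{-(s-1)t}$ has non-negative integral, and
\[
\E\,\ee^{-s\tau_v}=1-s\int_0^\infty \ee^{-st}F_v(t)\,dt\le1-\frac{s}{s+a}.
\]
For $s=\Theta/\theta_v$ the right-hand side is $f(\theta_v)$, where $f(\theta)=1-\Theta/(1+\Theta-\theta)$ is concave and decreasing on $[0,1]$.

Let $\beta_v=\theta_v/\Theta$, and note that $\sum_v\beta_v\theta_v\ge\Theta/r$ by the Cauchy--Schwarz inequality. Applying H\"older's inequality, the AM--GM inequality and Jensen's inequality in turn,
\[
\PP(S\cap e=\emptyset)\le\prod_{v\in e}f(\theta_v)^{\beta_v}\le\sum_{v\in e}\beta_vf(\theta_v)
\le f\Bigl(\frac\Theta r\Bigr)=1-\frac{1}{1/\Theta+1-1/r}.
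\]
Since $\Theta\ge r/k$, this is at most $\frac{k-1}{r+k-1}$.
\end{proof}

\section{The bounds}
We now turn Lemma \ref{fractional} into a partition. The parts are chosen one after another, in the spirit of R\"odl's semi-random method \cite{Rod85}. The danger is that an early part might use up a large piece of some edge, and we prevent this by choosing each part inside a sparse random sample. The argument allows every part to have a hypergraph of its own.

\begin{theorem}\label{lower}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, $\lambda\ge1$ and $r\ge\lambda(k+10k^{9/10})$, and let $G_1,\ldots,G_k$ be $r$-uniform hypergraphs on the same vertex set $V$. Then $V$ has a partition $V_1,\ldots,V_k$ such that, for each $i$, $V_i$ meets a proportion at least $1-\Phi(\lambda)$ of the edges of $G_i$.
\end{theorem}
\begin{proof}
Put $\varepsilon=k^{-1/10}$, so that $r\ge(1+10\varepsilon)\lambda k$. By taking $k_0$ large we may assume that $\varepsilon$ is smaller than any given absolute constant. We consider two cases.

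\vspace{5pt}
\textbf{Case 1.} $\lambda\ge\varepsilon^{-1}\log k$.

In a uniformly random partition, the expectation of $\sum_i\mu_{G_i}(V_i)$ is
\[
k(1-1/k)^r\le k\ee^{-(1+\varepsilon)\lambda}\le \ee^{-\lambda}\le\Phi(\lambda),
\]
so some partition is suitable.

\vspace{5pt}
\textbf{Case 2.} $\lambda<\varepsilon^{-1}\log k$.

By passing to subedges we may assume that $r=\lceil(1+10\varepsilon)\lambda k\rceil$, and so $r\le\varepsilon^{-12}$. Put
\[
n=(1+\varepsilon)k,\qquad K=\varepsilon^{-3},\qquad\lambda'=(1+\varepsilon)\lambda.
\]
Starting with $U_0=V$, do the following for $i=1,\ldots,k$. Form $R_i$ by selecting each vertex of $U_{i-1}$ independently with probability
\[
q_i=\frac{K}{(1+\varepsilon)^2(n-i+1)}\le\varepsilon^6.
\]
Let $\eta_i$ be the proportion of edges $e$ of $G_i$ with $|e\cap R_i|\le\lambda'K$. Apply Lemma \ref{fractional} to the intersections of the edges of $G_i$ with $R_i$. This gives a random set $S_i\subseteq R_i$ with
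\begin{equation}\label{step}
\mu_{G_i}(S_i)\le\Phi(\lambda')+\eta_i,
\end{equation}
which, given $R_i$ and the earlier steps, contains each vertex of $R_i$ with probability at most $1/K$. Set $U_i=U_{i-1}\setminus S_i$. The sets $S_i$ are disjoint, and we must show that the $\eta_i$ can all be small.

Fix a set $e$ of $r$ vertices, and write
\[
L_i=|e\cap U_i|,\qquad N_i=|e\cap R_i|,\qquad X_i=|e\cap S_i|,\qquad M_i=\frac{L_i}{n-i}.
\]
We claim that $\exp(-M_i/\varepsilon^2)$ is a supermartingale. Condition on the first $i-1$ steps, and let $a=\varepsilon^{-2}/(n-i)$. Then $a\le\varepsilon^7$, and so $aq_iL_{i-1}\le\varepsilon$. Given $R_i$, the variable $X_i$ lies in $[0,N_i]$ and has mean at most $N_i/K$, so by convexity
\[
\E(\ee^{aX_i}\mid R_i)\le1+\frac{\ee^{aN_i}-1}{K}.
\]
Also $N_i$ is binomial. Using twice the bound $\ee^y-1\le(1+\varepsilon)y$, valid for $0\le y\le(1+\varepsilon)\varepsilon$, we get
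\[
\E\,\ee^{aN_i}\le\exp\bigl(q_iL_{i-1}(\ee^a-1)\bigr)\le1+(1+\varepsilon)^2aq_iL_{i-1}=1+aKM_{i-1}.
\]
Hence $\E\,\ee^{aX_i}\le1+aM_{i-1}\le \ee^{aM_{i-1}}$. As $L_i=L_{i-1}-X_i$ and $L_{i-1}-M_{i-1}=(n-i)M_{i-1}$, it follows that
\[
\E\exp(-M_i/\varepsilon^2)=\E\,\ee^{-aL_i}\le \ee^{-a(n-i)M_{i-1}}=\exp(-M_{i-1}/\varepsilon^2),
\]
as claimed.

Now $M_0=r/n\ge\lambda$, so Markov's inequality gives
\[
\PP\bigl(M_{i-1}<(1-\varepsilon)M_0\bigr)\le \ee^{-M_0/\varepsilon}\le \ee^{-\lambda/\varepsilon}.
\]
If instead $M_{i-1}\ge(1-\varepsilon)M_0$ then, given the first $i-1$ steps, $N_i$ is binomial with mean
\[
\frac{KM_{i-1}}{(1+\varepsilon)^2}\ge\frac{(1-\varepsilon)(1+10\varepsilon)}{(1+\varepsilon)^3}\lambda K\ge(1+5\varepsilon)\lambda K.
\]
In this case $\lambda'K$ is at most $1-2\varepsilon$ times the mean. By Chernoff's inequality, the conditional probability that $N_i\le\lambda'K$ is at most $\exp(-2\varepsilon^2\lambda K)\le \ee^{-\lambda/\varepsilon}$.

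These estimates hold for every edge, so $\E\sum_i\eta_i\le2k\ee^{-\lambda/\varepsilon}$. Since $k=\varepsilon^{-10}$ and $\lambda\ge1$, there is an outcome in which, for every $i$,
\[
\eta_i\le2k\ee^{-\lambda/\varepsilon}\le(1-\ee^{-\varepsilon})\ee^{-\lambda}\le\Phi(\lambda)-\Phi(\lambda').
\]
The last inequality uses parts (i) and (iii) of Lemma \ref{phi}. By \eqref{step}, $\mu_{G_i}(S_i)\le\Phi(\lambda)$ for every $i$, and we complete the partition by placing the unused vertices anywhere.
\end{proof}

In the other direction, the complete hypergraph on $jk-1$ vertices has only boundedly many edges, so it says nothing about $c^*(r,k)$. We modify it as follows. Take a \emph{core} of $n\ge r-1$ vertices and a disjoint set of $N$ \emph{outer} vertices. Let $H(n,N)$ have as its edges all sets made up of $r-1$ core vertices and one outer vertex. This is a simple hypergraph, and its number of edges tends to infinity with $N$.

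\begin{lemma}\label{upper}
If $k\le r$ and $s$ is an integer with $1\le s\le k-2$, then
\[
1-c^*(r,k)\ge\Bigl(1-\frac1s\Bigr)\,\Phi\Bigl(\frac r{k-s-1}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $j\ge2$ satisfy $j(k-s-1)>r$; other values of $j$ contribute nothing to the supremum. Put $n=j(k-s)$, and take any partition of $H(n,N)$ into $k$ parts. At least $s$ parts have fewer than $j$ core vertices, and one of these has at most $N/s$ outer vertices. The proportion of edges which this part misses is at least
\[
\Bigl(1-\frac1s\Bigr)\prod_{i=0}^{j-2}\Bigl(1-\frac{r-1}{n-i}\Bigr)
\ge\Bigl(1-\frac1s\Bigr)\Bigl(1-\frac{r}{j(k-s-1)}\Bigr)^{j-1}.
\]
Let $N\to\infty$, and then take the supremum over $j$.
\end{proof}

The main result now follows by putting these bounds together.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, whenever $2\le k\le r$,
\[
1-\Phi(r/k)-Cr^{-1/10}\le c(r,k)\le c^*(r,k)\le1-\Phi(r/k)+Cr^{-1/2}.
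\]
\end{theorem}
\begin{proof}
Write $\rho=r/k$ and $\varepsilon=k^{-1/10}=(\rho/r)^{1/10}$. We may assume that $r$ is large, and that $10\varepsilon\le1$ whenever $k\ge k_0$.

We start with the lower bound. If $k<k_0$ then a random partition shows that $c(r,k)\ge1-k_0\ee^{-r/k_0}$, which is enough. If $k\ge k_0$ and $\rho<1+10\varepsilon$ then $\varepsilon=O(r^{-1/10})$, and Lemmas \ref{endpoint} and \ref{phi} give
\[
c(r,k)\ge\tfrac12=1-\Phi(1)\ge1-\Phi(\rho)-10\varepsilon.
\]
Otherwise apply Theorem \ref{lower}, with all the $G_i$ equal and $\lambda=\rho/(1+10\varepsilon)$, to get $c(r,k)\ge1-\Phi(\lambda)$. Here $\lambda\ge\rho/2$ and $\rho-\lambda\le10\varepsilon\rho$. By Lemma \ref{phi}, $\Phi(\lambda)-\Phi(\rho)$ is always at most $\rho-\lambda$, and is at most $(\rho-\lambda)\ee^{-\rho/2}$ if $\rho\ge4$. In both cases it is $O(r^{-1/10})$.

For the upper bound, suppose first that $\rho\ge2$. Large complete hypergraphs show that
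\[
1-c^*(r,k)\ge\Bigl(1-\frac1k\Bigr)^r\ge \ee^{-r/(k-1)}\ge \ee^{-\rho}\Bigl(1-\frac{2\rho^2}{r}\Bigr)=\Phi(\rho)-O(1/r).
\]
If $\rho<2$, take $s=\lceil\sqrt k\,\rceil$ in Lemma \ref{upper} and use Lemma \ref{phi}(iii).
\end{proof}

\begin{corollary}\label{threshold}
\leavevmode
\begin{enumerate}
\item[(i)] If $r\ge2k$ then $c^*(r,k)=1-(1-\frac1k)^r+O(r^{-1/10})$.
\item[(ii)] For each $\delta>0$ the Bollob\'as--Scott conjecture is false whenever $k\le r\le(2-\delta)k$ and $r$ is sufficiently large.
\item[(iii)] The conjecture is false whenever $k=r\ge17$.
\end{enumerate}
\end{corollary}
\begin{proof}
As in the last proof, $(1-\frac1k)^r=\ee^{-r/k}+O(1/r)$. By Lemma \ref{phi}, the continuous function $\Phi(\lambda)-\ee^{-\lambda}$ vanishes for $\lambda\ge2$ and is bounded away from zero on $[1,2-\delta]$. So (i) and (ii) follow from Theorem \ref{main}.

For (iii) consider $H(2r-5,N)$, in which each core vertex misses a proportion $\alpha=\frac{r-4}{2r-5}<\frac12$ of the edges. Suppose that there is a partition into $r$ parts, each missing a proportion less than $\frac45\alpha$. Then a part with just one core vertex has more than $N/5$ outer vertices, and a part with none has more than $2N/5$. If there are $b_1$ parts of the first kind and $b_0$ of the second, this gives $b_1+2b_0<5$. On the other hand, counting core vertices gives $2r-5\ge b_1+2(r-b_0-b_1)$, that is, $b_1+2b_0\ge5$.

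Hence $1-c^*(r,r)\ge\frac{4(r-4)}{5(2r-5)}$, which increases with $r$. For $r=17$ it is $\frac{52}{145}>0.358>(\frac{16}{17})^{17}$. For $18\le r\le21$ it is at least $\frac{56}{155}>0.36>(1-\frac1r)^r$, and for $r\ge22$ it is at least $\frac{72}{195}>1/\ee>(1-\frac1r)^r$.
\end{proof}

When $r/k$ is large the additive error in Theorem \ref{main} exceeds the proportion of edges missed, but Theorem \ref{lower} remains sharp in the exponent. Together with complete hypergraphs it gives $1-c(r,k)=\ee^{-(1+o(1))r/k}$ as $k\to\infty$, uniformly for $r\ge2k$. The exponent $\frac1{10}$ comes only from the rounding, and we have not tried to optimise it. To obtain the Bollob\'as--Scott value exactly for fixed $r\ge2k$ by these methods, one would need to avoid the rounding altogether. A version of Lemma \ref{blocks} which allowed the vertices to arrive at different rates, as they do in Lemma \ref{cheap}, would be a natural first step.

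\end{document}
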